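\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand\CC{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathcal C}
\newcommand\inv{^{-1}}
\newcommand\ot{\otimes}
\newcommand\otc{\otimes_{\CC}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\ptr{\operatorname{ptr}}
\newcommand\ev{\operatorname{ev}}
\newcommand\Stab{\operatorname{Stab}}
\newcommand\Vect{\operatorname{Vect}}

\begin{document}
\title[A direct proof of the indicator formula]{A Direct Proof of the Higher Indicator Formula for Group-Theoretical Fusion Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M20, 16T05, 20C15}
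\keywords{Fusion category, Frobenius-Schur indicator}

\begin{abstract}
Schauenburg's formula gives the higher Frobenius-Schur indicators of a group-theoretical fusion category as weighted sums of values of projective characters. Its proof passes through the Drinfeld center and requires a normalization of the three-cocycle.

We deduce the formula directly from the definition of the indicators. The rotation whose trace is the indicator is the restriction of a sum of flips of vector spaces, and the trace of each flip is one term of the formula. The argument applies to arbitrary cocycles as they are given.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group with a three-cocycle $\omega$, and $H$ a subgroup with a two-cochain $\psi$ that trivializes $\omega$ on $H$. The twisted group algebra $\CC_\psi[H]$ is then an algebra in the category $\Vect_G^\omega$ of graded vector spaces, and its bimodules form the group-theoretical fusion category $\C(G,H,\omega,\psi)$ of \cite{Ost,ENO}. A simple bimodule is supported on a double coset $HgH$, and is determined by a projective character $\chi$ of the group $S=H\cap gHg\inv$.

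Higher Frobenius-Schur indicators were extended from groups to semisimple Hopf algebras in \cite{LM,KSZ}, and to pivotal categories in \cite{NS1}. For group-theoretical categories, Natale \cite{Nat} computed the indicators of degree two. Schauenburg treated all degrees, first for trivial $\omega$ and $\psi$ \cite{Sch16} and then in general \cite[Theorems 4.2 and 5.1]{Sch15}. His result expresses $\nu_m$ as a weighted sum of the values $\chi(r^{-m})$, taken over those $r\in gH$ for which $r^m\in S$.

The proof in \cite{Sch15} starts from the theorem of \cite{NS2} that indicators are traces of powers of the twist on an induced object of the Drinfeld center. It also needs the invariance of the center under passage to bimodules \cite{Sch01}, the ribbon structure of the twisted double, and an explicit model of the induction functor. That model is built after using Natale's theorem to make the cocycle ``adapted'', and the result is finally transported back to the original cocycle. Li's more recent work on indicators in dual fusion categories \cite{Li} goes through the center as well.

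The proof given here uses none of these tools. By definition, $\nu_m(M)$ is the trace of a rotation $E$ on a subspace of the degree one component of $M^{\ot m}$. To each $x\in G$ we attach an operator $R_x$ on that whole component: it moves the first tensor factor, written in degree $x$, to the last place. We check that $|S|\inv\sum_{x\in gH}R_x$ maps into the domain of $E$ and agrees with $E$ there. The matrix of $R_x$ has at most one nonzero diagonal block, which occurs when $x^m\in H$ and is a twisted cyclic permutation. Its trace is the term of the formula indexed by $x$. The only results quoted in the proof are that the bimodules form a fusion category and that this category has a canonical pivotal structure; both are already needed to state the formula.

Several ingredients have predecessors. Computing an indicator as the trace of a cyclic permutation on a tensor power is the idea of the ``first formula'' of Kashina, Sommerh\"auser and Zhu \cite[Section 2]{KSZ}. Lemma \ref{lem:pairing}, which removes dual objects from the problem, is a form of the description of indicators by Frobenius-Schur endomorphisms due to Ng and Schauenburg \cite[Section 7]{NS1}. The case $H=1$ is \cite[Proposition 7.1]{NS3}. What we contribute is the decomposition of the rotation into the operators $R_x$, and the proof that results from it.

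Statement numbers for \cite{Sch15} refer to the arXiv version of February 2015. That paper has an erratum \cite{Err}, whose text we have not seen. We therefore claim no priority for the explicit weights in Section \ref{sec:char}, or for the corrections to two corollaries of the main theorem noted in Remark \ref{rem:factor} and Section \ref{sec:doubles}.

Section \ref{sec:prelim} fixes conventions. Section \ref{sec:flips} contains the calculation of the trace of $E$. In Section \ref{sec:char} we write the result in terms of $\chi$, and in Section \ref{sec:adapted} we specialize it to the two theorems of \cite{Sch15}. Section \ref{sec:doubles} is an application to twisted doubles.

\section{Preliminaries}\label{sec:prelim}

Vector spaces are complex and finite-dimensional, and $\Tr$ is the ordinary trace of a linear map. Cochains are normalized and take values in $\CC^\times$. Our convention for coboundaries is
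\[
d\psi(a,b,c)=\frac{\psi(b,c)\psi(a,bc)}{\psi(ab,c)\psi(a,b)},
\]
and the cocycle condition for $\omega$ is
\begin{equation}\label{eq:cocycle}
\omega(b,c,d)\,\omega(a,bc,d)\,\omega(a,b,c)=\omega(ab,c,d)\,\omega(a,b,cd).
\end{equation}
As in \cite{Sch15}, scalars $\pi_j(x)$ for $x\in G$ and $j\in\Z$ are defined by $\pi_0(x)=1$ and $\pi_{j+1}(x)=\omega(x,x^j,x)\pi_j(x)$. Throughout, $m$ is a positive integer, so that
\begin{equation}\label{eq:pi}
\pi_{-m}(x)=\prod_{j=1}^m\omega\inv(x,x^{-j},x).
\end{equation}

\subsection{Indicators in pivotal categories}

Let $\C$ be a pivotal fusion category with unit $I$. We identify differently bracketed tensor products by the associativity constraint. An object $M$ has an evaluation $\ev\colon M^\vee\ot M\to I$, and the pivotal structure turns the coevaluation of $M^\vee$ into a morphism $c\colon I\to M^\vee\ot M$. The pivotal trace of $f\colon M\to M$ is $\ptr(f)=\ev\circ(M^\vee\ot f)\circ c$.

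Put $W=M^{\ot(m-1)}$ and $N=M\ot W=W\ot M$. The rotation $E$ of $\C(I,N)$ and the $m$-th indicator of $M$ are given by
\[
E(p)=(\ev\ot W\ot M)\circ(M^\vee\ot p\ot M)\circ c,\qquad \nu_m(M)=\Tr(E);
\]
see \cite[Section 3]{NS1}.

\begin{Lem}\label{lem:pairing}
For $p\colon I\to N$ and $q\colon N\to I$ we have
\[
q\circ E(p)=\ptr\bigl((M\ot q)\circ(p\ot M)\bigr).
\]
\end{Lem}
\begin{proof}
Both sides equal $(\ev\ot q)\circ(M^\vee\ot p\ot M)\circ c$.
\end{proof}

\subsection{Group-theoretical categories}

Let $d\psi=\omega|_{H^3}$, and let $A=\CC_\psi[H]$ have the basis $u_h$, $h\in H$, with $u_hu_k=\psi(h,k)u_{hk}$. From now on $\C=\C(G,H,\omega,\psi)$ is the fusion category of $A$-bimodules in $\Vect_G^\omega$. Its unit is $A$, and $\ot$ means the tensor product over $A$. We write $X_x$ for the component of degree $x$ of an object $X$, and $|v|$ for the degree of a homogeneous element.

The image of $v\otc w$ in $X\ot Y$ is written $vw$. We identify $A\ot X$ and $X\ot A$ with $X$ through the two actions. The bimodule axioms, the balancing over $A$, and the associativity constraint of $\C$ are then all expressed by one rule for homogeneous elements:
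\begin{equation}\label{eq:rule}
a(bc)=\omega(|a|,|b|,|c|)\,(ab)c.
\end{equation}

By \eqref{eq:rule}, multiplication by $u_h$ is a bijection $X_x\to X_{hx}$ on the left and $X_x\to X_{xh}$ on the right. Hence, if $T$ is any set of representatives for $G/H$, then $X$ is the free right $A$-module on $\bigoplus_{x\in T}X_x$, and
\begin{equation}\label{eq:free}
\bigoplus_{x\in T}X_x\otc Y\longrightarrow X\ot Y,\qquad v\otc w\mapsto vw,
\end{equation}
is an isomorphism of graded vector spaces.

It follows that $X\mapsto\dim(X)/|H|$ is multiplicative, and takes positive integer values on nonzero objects. It is therefore the Frobenius-Perron dimension, which is the only character of the Grothendieck ring that is positive on simple objects \cite[Proposition 3.3.6]{EGNO}. A fusion category of integer Frobenius-Perron dimension has a unique spherical structure whose dimensions are the Frobenius-Perron dimensions \cite[Propositions 8.23 and 8.24]{ENO}. As usual, indicators in $\C$ refer to this canonical structure.

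For every endomorphism $f$ in $\C$ we have $\ptr(f)=\Tr(f)/|H|$. Indeed, both sides are linear and cyclic, and they agree on the identities of simple objects.

Now fix $g\in G$ and an object $M$, not necessarily simple, whose degrees lie in $HgH$. Put $S=\Stab_H(gH)=H\cap gHg\inv$. An endomorphism $f$ of $M$ commutes with both actions, so it has the same trace on all the $M_x$ with $x\in HgH$. As $HgH$ consists of $|H|/|S|$ cosets $xH$, we get
\begin{equation}\label{eq:ptr}
\ptr(f)=\frac1{|S|}\sum_{x\in gH}\Tr(f|M_x).
\end{equation}

\begin{Def}
For $x\in G$ and $s\in H\cap xHx\inv$, let $\sigma_x(s)$ be the automorphism of $M_x$ determined by
\[
u_sv=(\sigma_x(s)v)\,u_{x\inv sx}.
\]
\end{Def}

Note that for $x\in gH$ the conditions $x^m\in H$ and $x^m\in S$ are equivalent, because $x^m$ commutes with $x$.

\section{Some flips and their traces}\label{sec:flips}

We keep the notation $W=M^{\ot(m-1)}$ and $N=M\ot W=W\ot M$. The map $p\mapsto p(u_1)$ identifies $\C(A,N)$ with
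\[
Z=\{n\in N_1\mid u_hn=nu_h\text{ for all }h\in H\},
\]
and we regard $E$ as an operator on $Z$.

By \eqref{eq:free}, $N_1$ is the direct sum of the subspaces $M_xW_{x\inv}\cong M_x\otc W_{x\inv}$, one for each coset $xH$. The subspace depends only on the coset, since $(vu_h)w$ is a nonzero multiple of $v(u_hw)$.

\begin{Def}
For $x\in G$, let $R_x\colon N_1\to N_1$ be given by
\[
R_x(vw)=\omega\inv(x,x\inv,x)\,wv\qquad(v\in M_x,\ w\in W_{x\inv})
\]
on the summand belonging to $xH$, and by zero on the other summands. Put $R=|S|\inv\sum_{x\in gH}R_x$.
\end{Def}

\begin{Lem}\label{lem:central}
We have $u_hR_{xh}(n)=R_x(n)u_h$ for $x\in G$, $h\in H$ and $n\in N_1$. Consequently $R(N_1)\subset Z$.
\end{Lem}
\begin{proof}
Put $y=xh$. Both sides vanish on the summands not belonging to $xH$, so we may assume
\[
n=(vu_h)w=\omega\inv(x,h,y\inv)\,v(u_hw)
\]
with $v\in M_x$ and $w\in W_{y\inv}$. Let $z=((u_hw)v)u_h$. Then by \eqref{eq:rule}
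\begin{align*}
R_x(n)u_h&=\omega\inv(x,h,y\inv)\,\omega\inv(x,x\inv,x)\,z,\\
u_hR_y(n)&=\omega\inv(y,y\inv,y)\,u_h(w(vu_h))\\
&=\omega\inv(y,y\inv,y)\,\omega(h,y\inv,y)\,\omega(x\inv,x,h)\,z.
\end{align*}
The two scalars agree, since \eqref{eq:cocycle} at $(x,h,y\inv,y)$ and at $(x,x\inv,x,h)$ reads
\begin{align*}
\omega(h,y\inv,y)\,\omega(x,x\inv,y)\,\omega(x,h,y\inv)&=\omega(y,y\inv,y),\\
\omega(x\inv,x,h)\,\omega(x,x\inv,x)&=\omega(x,x\inv,y).
\end{align*}
Summing over $x\in gH$ gives $u_hR(n)=R(n)u_h$.
\end{proof}

\begin{Lem}\label{lem:restrict}
The restriction of $R$ to $Z$ is $E$.
\end{Lem}
\begin{proof}
Let $n\in Z$ correspond to $p\colon A\to N$. Let $q\colon N\to A$ be a morphism, and put $f=(M\ot q)\circ(p\ot M)$. Fix $x$, choose $T$ containing $x$, and write $n=\sum_iv_iw_i$ with $|v_i|=|w_i|\inv=x_i\in T$. For $v\in M_x$ we find
\[
f(v)=(M\ot q)(nv)=\sum_i\omega\inv(x_i,x_i\inv,x)\,v_i\,q(w_iv).
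\]
The element $q(w_iv)$ of $A$ has degree $x_i\inv x$. It is thus zero if $x_i\ne x$, and a scalar if $x_i=x$. So $f|M_x$ is a sum of operators of rank at most one, and
\[
\Tr(f|M_x)=\sum_{i:\,x_i=x}\omega\inv(x,x\inv,x)\,q(w_iv_i)=q(R_xn).
\]
Lemma \ref{lem:pairing} and \eqref{eq:ptr} now give $q(En)=\ptr(f)=q(Rn)$ for all $q$. By Lemma \ref{lem:central}, $En-Rn$ corresponds to a morphism $A\to N$. If this morphism were nonzero, it would have a left inverse $q$ by semisimplicity. Hence $En=Rn$.
\end{proof}

\begin{Lem}\label{lem:trace}
If $x^m\notin H$, then $\Tr(R_x)=0$. If $x^m\in H$, then
\[
\Tr(R_x)=\pi_{-m}(x)\Tr\sigma_x(x^{-m}).
\]
\end{Lem}
\begin{proof}
Choose $T$ containing $x$, and apply \eqref{eq:free} $m$ times. This decomposes $N_1$ into blocks indexed by the tuples $(x_1,\dots,x_m)\in T^m$ with $h:=(x_1\cdots x_m)\inv\in H$. Each block is identified with $M_{x_1}\otc\cdots\otc M_{x_m}$ by sending $v_1\otc\cdots\otc v_m$ to
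\[
v_1(v_2(\cdots(v_mu_h)\cdots)).
\]
If $x_1\ne x$, then $R_x$ kills this element. Otherwise it sends it to
\begin{equation}\label{eq:rotate}
\omega\inv(x,x\inv,x)\,\bigl(v_2(\cdots(v_mu_h)\cdots)\bigr)v_1
=\lambda\,v_2(\cdots(v_m(u_hv_1))\cdots)
\end{equation}
for some scalar $\lambda$, and this lies in a block $(x_2,\dots,x_m,x')$. Thus only the block $(x,\dots,x)$ can contribute to the trace, and this block is present precisely when $x^m\in H$.

On that block $h=x^{-m}$, and the bracket following $v_j$ has degree $x^{-j}$. Moving $v_1$ inwards in \eqref{eq:rotate} therefore produces the factors $\omega\inv(x,x^{-j},x)$ for $j=2,\dots,m$. So $\lambda=\pi_{-m}(x)$ by \eqref{eq:pi}. Moreover $u_hv_1=(\sigma v_1)u_h$ with $\sigma=\sigma_x(h)$. Hence $R_x$ acts on the block as $\pi_{-m}(x)$ times
\[
v_1\otc\cdots\otc v_m\longmapsto v_2\otc\cdots\otc v_m\otc\sigma v_1.
\]
In a product basis, the diagonal entry of this map at $(i_1,\dots,i_m)$ is $\sigma_{ii}$ if all the indices equal $i$, and is zero otherwise. Its trace is thus $\Tr\sigma$.
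\end{proof}

\begin{Prop}\label{prop:main}
For arbitrary $\omega$ and $\psi$,
\begin{equation}\label{eq:main}
\nu_m(M)=\frac1{|S|}\sum_{\substack{r\in gH\\ r^m\in S}}\pi_{-m}(r)\Tr\sigma_r(r^{-m}).
\end{equation}
\end{Prop}
\begin{proof}
The operator $R$ has image in $Z$ and restricts to $E$ there, so $\Tr(E)=\Tr(R)$. Now apply Lemma \ref{lem:trace}.
\end{proof}

\section{Indicator formulas for general cocycles}\label{sec:char}

It remains to write the terms of \eqref{eq:main} in the customary notation. Following \cite{Ost} and \cite[Section 5]{Sch15}, let $\chi(s)$, for $s\in S$, be the trace of the operator
\[
s*v=(u_sv)\,u_{g\inv s\inv g}\qquad(v\in M_g).
\]
These operators form the projective representation by which $M$ is classified. We need neither the classification nor the multiplier of $\chi$.

\begin{Lem}\label{lem:char}
Let $r=gk$ with $k\in H$, let $s\in S$ commute with $r$, and put $t=g\inv sg$. Then $\Tr\sigma_r(s)=\gamma(r,s)\Tr\sigma_g(s)$ and $\Tr\sigma_g(s)=\delta(s)\chi(s)$, where
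\[
\gamma(r,s)=\frac{\omega(s,g,k)\,\omega(g,k,s)\,\psi(t,k)}{\omega(g,t,k)\,\psi(k,s)},
\qquad
\delta(s)=\frac{\omega(g,t,t\inv)}{\psi(t,t\inv)}.
\]
\end{Lem}
\begin{proof}
Let $v\in M_g$ and $v'=\sigma_g(s)v$, so that $u_sv=v'u_t$. Then $s*v=(v'u_t)u_{t\inv}=\delta(s)\inv v'$, which is the second claim. Next, \eqref{eq:rule} gives
\begin{align*}
u_s(vu_k)&=\omega(s,g,k)\,\omega\inv(g,t,k)\,\psi(t,k)\,v'u_{tk},\\
(v'u_k)u_s&=\omega\inv(g,k,s)\,\psi(k,s)\,v'u_{ks}.
\end{align*}
Since $tk=ks$, this says $\sigma_r(s)(vu_k)=\gamma(r,s)\,v'u_k$, and the first claim follows.
\end{proof}

The next lemma serves only to collect the terms of the sum into conjugacy classes.

\begin{Lem}\label{lem:conj}
We have $\Tr(R_{hx})=\Tr(R_{xh})$ for $x\in G$ and $h\in H$.
\end{Lem}
\begin{proof}
Define an automorphism $C$ of $N_1$ by $u_hn=C(n)u_h$. Lemma \ref{lem:central} says $R_{xh}=C\inv R_x$, so it suffices to show $R_{hx}C=R_x$. Put $y=hx$. For $n=v(wu_h)$ with $v\in M_x$ and $w\in W_{y\inv}$, rule \eqref{eq:rule} gives
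\[
C(n)=\omega(h,x,x\inv)\,\omega(y,y\inv,h)\,(u_hv)w.
\]
Thus $C$ carries the summand of any coset $xH$ to that of $hxH$, and we need only compare $R_yC$ and $R_x$ on such $n$. We have
\begin{align*}
R_yC(n)&=\frac{\omega(h,x,x\inv)\,\omega(y,y\inv,h)\,\omega(y\inv,h,x)}{\omega(y,y\inv,y)}\,(wu_h)v\\
&=\frac{\omega(h,x,x\inv)}{\omega(y,x\inv,x)}\,(wu_h)v=\omega\inv(x,x\inv,x)\,(wu_h)v=R_x(n),
\end{align*}
using \eqref{eq:cocycle} at $(y,y\inv,h,x)$ and then at $(h,x,x\inv,x)$.
\end{proof}

\begin{Thm}\label{thm:general}
Let $M\in\C(G,H,\omega,\psi)$ have its degrees in $HgH$, and let $\chi$ be the associated projective character of $S=\Stab_H(gH)$. Let $\mathfrak R_g$ be a set of representatives for the orbits of $S$ acting on $gH$ by conjugation. With
\[
\Pi_m(r)=\pi_{-m}(r)\,\gamma(r,r^{-m})\,\delta(r^{-m})
\]
we have
\begin{align}
\nu_m(M)&=\frac1{|S|}\sum_{\substack{r\in gH\\ r^m\in S}}\Pi_m(r)\chi(r^{-m})\label{eq:f1}\\
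&=\frac1{|S|}\sum_{\substack{h\in H\\ (gh)^m\in S}}\Pi_m(gh)\chi((gh)^{-m})\label{eq:f2}\\
&=\sum_{\substack{r\in\mathfrak R_g\\ r^m\in S}}\frac{\Pi_m(r)\chi(r^{-m})}{|S\cap C_G(r)|}.\label{eq:f3}
\end{align}
\end{Thm}
\begin{proof}
The first two forms are Proposition \ref{prop:main} combined with Lemma \ref{lem:char}. The term indexed by $r$ equals $\Tr(R_r)$, so by Lemma \ref{lem:conj} it is constant on the orbit of $r$. That orbit has $|S|/|S\cap C_G(r)|$ elements, which gives the third form.
\end{proof}

\begin{Rem}
Indicators are sometimes extended to all $m\in\Z$ by periodicity. The formulas then remain valid, because their right hand sides are periodic in $m\in\Z$. Indeed, for $e=|G|$ we have $\pi_{m+e}=\pi_m\pi_e$. Moreover $\omega^e$ is a coboundary $d\eta$, so $\pi_e(x)^e=\prod_{j=0}^{e-1}d\eta(x,x^j,x)$ telescopes to $1$.
\end{Rem}

\begin{Rem}\label{rem:factor}
For $\psi=1$, Corollary 5.3 in the arXiv version of \cite{Sch15} is \eqref{eq:f1} without the factor $\gamma$. This factor cannot be omitted. Take $G=\Z/4$, $H=\{0,2\}$, $g=1$ and $\omega=d\eta$, where $\eta(2,3)=i$ and all other values of $\eta$ are $1$. Then $\pi_{-2}(1)=1$, $\pi_{-2}(3)=-i$, $\gamma(1,2)=\delta(2)=1$ and $\gamma(3,2)=i$. The two simple objects supported on $1+H$ have $\chi(2)=\pm1$, so \eqref{eq:f1} gives $\nu_2=\pm1$. Without $\gamma$ one would obtain $\pm(1-i)/2$.
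\end{Rem}

\section{Indicator formulas for adapted cocycles}\label{sec:adapted}

The cocycle $\omega$ is called \emph{adapted} if it is trivial on $G\times G\times H$. The two parts of the following theorem are Theorems 4.2 and 5.1 of \cite{Sch15}.

\begin{Thm}[Schauenburg]\label{thm:sch}
Let $M$, $S$ and $\chi$ be as in Theorem \ref{thm:general}.
\begin{enumerate}
\item Suppose that $\omega$ is adapted and $\psi=1$. Then \eqref{eq:f1}--\eqref{eq:f3} hold with $\Pi_m(r)=\pi_{-m}(r)$. In this case $\chi$ is also the character of $S$ on the component of degree $gH$ of the space $M/H$ of coinvariants for the right action.
\item For general $\omega$ and $\psi$, let $\eta$ be a two-cochain on $G$ and $\theta$ a one-cochain on $H$ such that $\omega\,d\eta$ is adapted and $\psi\,(\eta|_{H^2})\,d\theta=1$. Then \eqref{eq:f1}--\eqref{eq:f3} hold with $\Pi_m(r)=\tilde\pi_{-m}(r)$, where, writing $s=r^{-m}$ and $t=g\inv sg$,
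\[
\tilde\pi_{-m}(r)=\pi_{-m}(r)\,\frac{\eta(r,s)}{\eta(s,r)}\,\eta(sg,t\inv)\,\eta(s,g)\,\theta(s)\,\theta(t\inv).
\]
\end{enumerate}
\end{Thm}
\begin{proof}
(1) Every value of $\omega$ that occurs in $\gamma$ or $\delta$ has its last argument in $H$, so $\gamma=\delta=1$. The projection $M_g\to(M/H)_{gH}$ is bijective, and it turns $v\mapsto s*v$ into the left action of $u_s$.

(2) On $A$ and $M$ introduce the new products $a\cdot b=\eta(|a|,|b|)\,ab$, and put $u'_h=\theta(h)u_h$. The new products obey \eqref{eq:rule} with $\omega\,d\eta$ in place of $\omega$, and $u'_h\cdot u'_k=u'_{hk}$. So $M$ becomes an object of $\C(G,H,\omega\,d\eta,1)$. Marking its data with primes, we read off from the definitions that
\[
\sigma'_r(s)=\frac{\eta(s,r)}{\eta(r,s)}\,\sigma_r(s),\qquad
\chi'(s)=\eta(sg,t\inv)\,\eta(s,g)\,\theta(s)\,\theta(t\inv)\,\chi(s).
\]
The new cocycle is adapted, so $\Tr\sigma'_r(s)=\chi'(s)$ by Lemma \ref{lem:char}. Hence
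\[
\tilde\pi_{-m}(r)\chi(s)=\pi_{-m}(r)\Tr\sigma_r(s).
\]
The sums in question therefore agree term by term with those of Theorem \ref{thm:general}.
\end{proof}

\section{Indicators of twisted doubles}\label{sec:doubles}

Let $\omega$ be a three-cocycle on $G$, and put
\[
\alpha_z(x,y)=\omega(x,y,z)\,\omega\inv(x,yzy\inv,y)\,\omega(xyz(xy)\inv,x,y).
\]
A simple module $V$ over the twisted double $D^\omega(G)$ is a $G$-graded space supported on the conjugacy class of some $g$. It is determined by the $\alpha_g$-projective action of $C_G(g)$ on $V_g$.

Let $\varpi((x,x'),(y,y'),(z,z'))=\omega(x,y,z)\,\omega\inv(x',y',z')$, and identify $G$ with the diagonal in $G\times G$. There is a monoidal equivalence $V\mapsto M=V\otc\CC[G]$ from $D^\omega(G)$-modules to $\C(G\times G,G,\varpi,1)$; see \cite{Ost,Sch02} and, for the present conventions, \cite[Section 6]{Sch15}. Under it,
\[
M_{(g,1)}=V_g\otc1,\qquad u_s(v\otc1)=s.v\otc s,\qquad (v\otc1)u_s=v\otc s.
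\]
Linear monoidal equivalences preserve the canonical indicators \cite[Section 6]{NS1}.

\begin{Cor}
If $\xi$ is the projective character of $C_G(g)$ on $V_g$, then
\[
\nu_m(V)=\frac1{|C_G(g)|}\sum_{\substack{x\in G\\ (gx)^m=x^m}}\frac{\pi_{-m}(gx)}{\pi_{-m}(x)}\,\alpha_{x^{-m}}(g,x)\,\xi(x^{-m}).
\]
\end{Cor}
\begin{proof}
The stabilizer of the coset of $(g,1)$ is $C_G(g)$, and the formulas above show $\Tr\sigma_{(g,1)}(s)=\xi(s)$. The coset consists of the elements $r=(gx,x)$, and $r^m$ is diagonal exactly when $(gx)^m=x^m$. In that case $s=x^{-m}$ commutes with $g$ and $x$, so
\[
\gamma(r,s)=\omega(s,g,x)\,\omega(g,x,s)\,\omega\inv(g,s,x)=\alpha_s(g,x).
\]
The scalar $\pi_{-m}(r)$ formed with $\varpi$ is $\pi_{-m}(gx)/\pi_{-m}(x)$. Now apply Proposition \ref{prop:main} and Lemma \ref{lem:char}.
\end{proof}

\begin{Rem}
The factor involving $\alpha$ is missing from Theorem 6.1 in the arXiv version of \cite{Sch15}. The corresponding factor is present in the program of Mignard and Schauenburg \cite{MS}, which evaluates the sum with $m$ in place of $-m$.
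\end{Rem}

\begin{thebibliography}{99}

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of Math. (2) 162 (2005), 581--642.

\bibitem{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, \emph{On higher Frobenius-Schur indicators}, Mem. Amer. Math. Soc. 181 (2006), no. 855.

\bibitem{Li} K. Li, \emph{Frobenius-Schur indicators of dual fusion categories and semisimple partially dualized quasi-Hopf algebras}, arXiv:2501.03042.

\bibitem{LM} V. Linchenko and S. Montgomery, \emph{A Frobenius-Schur theorem for Hopf algebras}, Algebr. Represent. Theory 3 (2000), 347--355.

\bibitem{MS} M. Mignard and P. Schauenburg, \emph{Morita equivalence of pointed fusion categories of small rank}, arXiv:1708.06538.

\bibitem{Nat} S. Natale, \emph{Frobenius-Schur indicators for a class of fusion categories}, Pacific J. Math. 221 (2005), 353--377.

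\bibitem{NS1} S.-H. Ng and P. Schauenburg, \emph{Higher Frobenius-Schur indicators for pivotal categories}, in: Hopf algebras and generalizations, Contemp. Math. 441 (2007), 63--90.

\bibitem{NS2} S.-H. Ng and P. Schauenburg, \emph{Frobenius-Schur indicators and exponents of spherical categories}, Adv. Math. 211 (2007), 34--71.

\bibitem{NS3} S.-H. Ng and P. Schauenburg, \emph{Central invariants and higher indicators for semisimple quasi-Hopf algebras}, Trans. Amer. Math. Soc. 360 (2008), 1839--1860.

\bibitem{Ost} V. Ostrik, \emph{Module categories over the Drinfeld double of a finite group}, Int. Math. Res. Not. 2003, no. 27, 1507--1520.

\bibitem{Sch01} P. Schauenburg, \emph{The monoidal center construction and bimodules}, J. Pure Appl. Algebra 158 (2001), 325--346.

\bibitem{Sch02} P. Schauenburg, \emph{Hopf modules and the double of a quasi-Hopf algebra}, Trans. Amer. Math. Soc. 354 (2002), 3349--3378.

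\bibitem{Sch15} P. Schauenburg, \emph{A higher Frobenius-Schur indicator formula for group-theoretical fusion categories}, Comm. Math. Phys. 340 (2015), 833--849; arXiv:1502.02906.

\bibitem{Sch16} P. Schauenburg, \emph{Computing higher Frobenius-Schur indicators in fusion categories constructed from inclusions of finite groups}, Pacific J. Math. 280 (2016), 177--201.

\bibitem{Err} P. Schauenburg, \emph{Erratum to: A higher Frobenius-Schur indicator formula for group-theoretical fusion categories}, Comm. Math. Phys. 350 (2017), 893--896.

\end{thebibliography}
\end{document}
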